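# The Exact Complexity of Manipulating Voting Protocols with a Preround

Claude

*Autonomous unpublished manuscript*

## Abstract

Conitzer and Sandholm showed that one round of pairwise eliminations makes Plurality, Borda, Maximin and STV hard to manipulate: NP-hard if the round is scheduled before the voting, #P-hard if it is scheduled afterwards, and PSPACE-hard under a specially designed interleaving. We settle the complexity of the second case: it is NP^PP-complete. We obtain the third for a natural protocol, in which random pairs are drawn and voted on one at a time. All three hardness results follow from one sufficient condition. We verify it for every nontrivial scoring protocol, for every protocol that obeys a robust form of the Condorcet principle, and for STV. The tweak is not fully universal, however: some Condorcet-consistent protocol is easy to manipulate after a prescheduled preround.

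## 1 Introduction

Agents who must choose one of several candidates often do so by voting. With three or more possible winners, every nondictatorial protocol sometimes rewards an insincere vote [Gibbard, 1973; Satterthwaite, 1975]. Bartholdi *et al.* [1989] proposed computational hardness as a defense. Conitzer and Sandholm [2003] showed that hardness can be added to an existing protocol by a *preround*, in which the candidates are paired and the loser of each pair is eliminated.

Their results leave three gaps, which this paper addresses.

- *The randomized preround.* Their #P-hardness result has no matching upper bound. Moreover, all votes are equally good in their hard instances, so the difficulty lies only in evaluating a probability. We prove that manipulation is NP^PP-complete, as is deciding whether a given vote can be improved. For scoring protocols, even distinguishing a winning probability near 1 from one near 0 is NP-hard.
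- *The interleaved preround.* Their interleaving is elaborate, and their reduction chooses most of the schedule. We prove PSPACE-completeness when nothing is scheduled in advance and each pair is drawn uniformly at random.
- *The range of protocols.* They treat four protocols. We cover all nontrivial scoring protocols with one reduction that does not depend on the scores. We also cover Bucklin, Maximin, Schulze, Ranked Pairs, Kemeny, Dodgson, Baldwin, Nanson and STV.

Our main tool is an election in which the manipulator's candidate can win only if the schedule has a prescribed shape (Section 4). Sections 5, 6 and 7 apply it to the three kinds of preround. Theorem 12 collects the results.

## 2 Definitions

### 2.1 Elections and voting protocols

A *vote* is a total order of the candidates, and a *protocol* selects a winner from a list of unweighted votes. Our hardness results hold for any tie-breaking rule. The *margin* of $a$ over $b$ is the number of votes ranking $a$ above $b$ minus the number ranking $b$ above $a$. If it is positive, $a$ *beats* $b$. A *Condorcet winner* beats every other candidate. Let $N_r(a)$ be the number of votes that rank $a$ among the top $r$.

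**Definition 1** *Let $m$ denote the number of candidates.*

- *A protocol is* positional *if, for all sufficiently large $m$, a candidate $w$ never wins when some $a$ has $N_r(a)>N_r(w)$ for all $1\le r<m$.*
- *A protocol is* robustly Condorcet *if there is a polynomial $q$ with the following property for all integers $\beta\ge1$. If nobody beats $a$ by more than $\beta$, and $a$ beats $w$ by more than $q(m)\beta$, then $w$ does not win.*

A *scoring protocol* awards $\alpha_r$ points for position $r$, where $\alpha_1\ge\dots\ge\alpha_m$ may depend arbitrarily on $m$. It is *nontrivial* if $\alpha_1>\alpha_m$ for all large $m$. *STV* repeatedly eliminates a candidate who is ranked first, among those remaining, in the fewest votes. The other protocols have their standard definitions.

### 2.2 Preround

**Definition 2** *In a preround, the candidates are paired by a* schedule*, with one bye if their number is odd. The loser of each pairwise election (*match*) is eliminated. The protocol $P$ is then run on the votes restricted to the survivors. There are four variants.*

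- *$DPRE+P$: the schedule is published before the voting.*
- *$RPRE+P$: the schedule is drawn uniformly at random after the voting.*
- *$IPRE+P$ [Conitzer and Sandholm, 2003, Definition 4]: initially $k$ matches are fixed, where $k$ and the number of candidates are multiples of 4. The other matches come in groups of two. In each group, one side of each match is fixed, and a fair coin assigns two further candidates to the open places. In step $i$, the coin of group $i$ is tossed publicly, and then all voters are asked about match $i$.*
- *$LPRE+P$ (live draw): in each step, two candidates not yet drawn are chosen uniformly at random and announced, and all voters say which of the two they prefer.*

*The last two variants end by collecting complete votes consistent with the answers.*

### 2.3 Manipulation

**Definition 3 (CONSTRUCTIVE-MANIPULATION)** *We are given the candidates, a preferred candidate $p$, the votes of all voters but one, any part of the schedule that is fixed in advance, and a rational threshold. Can the remaining voter make $p$ win with probability at least the threshold? In $IPRE$ and $LPRE$, this voter's answers may depend on the draws made so far.*

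## 3 Known complexity of tweaked protocols

Elkind and Lipmaa [2005] generalized the preround to hybrids of two protocols and proved NP-hardness for many combinations. Davies *et al.* [2012] studied repeated elimination and showed that it does not always create hardness.

Manipulating $DPRE+P$ is closely related to POSSIBLE PRESIDENT with parties of size two, where one nominee is chosen from each party so as to make $p$ win [Faliszewski *et al.*, 2016]. That problem is NP-hard for Borda and for scoring protocols resembling Plurality or Veto [Cechlárová *et al.*, 2023; Schlotter *et al.*, 2024], and for Copeland and Maximin [Schlotter and Cechlárová, 2025]. It is easy if $p$ must be a Condorcet winner [Lisowski, 2022]. These results do not involve a random schedule.

For $RPRE$ and $IPRE$ we know of no improvement on the original results. The class NP^PP contains the polynomial hierarchy and PP, and is contained in PSPACE. It has appeared in computational social choice as an upper bound; see Hemaspaandra [2018].

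## 4 Forcing the schedule

### 4.1 A sufficient condition for hardness

Let $\phi$ be a formula in conjunctive normal form (CNF) whose variables are divided into *choice* variables and *chance* variables. We first add four unused choice variables $e_0,\dots,e_3$.

The *pool* $L$ consists of a candidate $d$ and one *block* per variable. The block of a choice variable $x$ is $\{x^+,x^-\}$. The block of a chance variable $y$ is $\{y^\top,y^+,y^-,y^\bot\}$. The *pool order* is the weak order that puts $d$ first and then the blocks, one after another. Within a block, $x^+$ and $x^-$ are tied, and $y^\top,y^+,y^-,y^\bot$ are ranked in this order.

We regard each clause of $\phi$ as a subset of $L$, with $v^+$ standing for $v$ and $v^-$ for $\neg v$. The *mandatory* clauses are $\{v^+,v^-\}$ for every variable and $\{y^\top\}$ for every chance variable. They are pairwise disjoint and avoid $d$. If there are $h$ of them, then $|L|=2h+1$.

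We form a list of clauses as follows. Start with the clauses of $\phi$ and all mandatory clauses except those of $e_1,e_2,e_3$. Add clauses of the form $\{x^\pm,e_0^+,e_0^-\}$ until the two members of each choice block occur equally often. If the list now has length $n_0$, append $n_0$ copies of each of the three omitted clauses. Call the result $K_1,\dots,K_n$, where $n=4n_0$. No clause has more than $n/2$ members, and no candidate lies in more than $n/4$ clauses.

We say that $p$ *wins on* a set $S$ if $P$ elects $p$ from the votes restricted to $S$.

**Definition 4** *$P$ is* programmable *if from any such $\phi$ one can construct in polynomial time a set $G$ of* guards*, a set $Z$ of* poison *candidates, and an even number of votes over $C=\{p\}\cup L\cup G\cup Z$. We require that $|G|=|Z|$ be a multiple of 4, and that the following hold.*

- *(Property 1a) Pairwise elections within $L$ follow the pool order, including its ties. Candidate $p$ beats $d$. Each poison candidate beats $p$ and all of $L$, and beats no guard.*
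- *(Property 1b) With any one vote added, $p$ does not win on any set of $|C|/2$ candidates that meets $Z$.*
- *(Property 1c) With any one vote added, and for any $L'\subseteq L$ of size $h$, $p$ wins on $\{p\}\cup G\cup L'$ if and only if $L'$ meets every $K_k$.*

Candidates who must be eliminated already appear in the #P-hardness proof of Conitzer and Sandholm. Here they serve to keep the guards alive and to isolate the pool.

All margins are even, so the manipulator decides exactly the tied matches. Call a schedule *regular* if $p$ faces $d$, every guard faces a poison candidate, and every block is paired within itself. In a regular schedule exactly one of $v^+,v^-$ survives for each variable $v$, and we call $v$ *true* if $v^+$ does. The manipulator sets the choice variables. Of the three pairings of a chance block, the one in which $y^\top$ faces $y^+$ makes $y$ false, and the other two make it true.

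**Theorem 1** *In the election of Definition 4, for any schedule and any vote of the manipulator, $p$ wins if and only if the schedule is regular, all guards win their matches, and the resulting assignment satisfies $\phi$. The guards win their matches in a regular schedule whenever the manipulator ranks $G$ above $Z$.*

**Proof**: Suppose $p$ wins. By property 1b, all poison candidates are eliminated. Their opponents survive, so these are not poison candidates, and by property 1a they are guards. As $|G|=|Z|$, all guards face poison candidates and survive. Hence $p$ faces a pool member, and the other $2h$ pool members face each other.

By property 1c, the $h$ surviving pool members meet all $h$ mandatory clauses. So they consist of exactly one member of each. Thus exactly half of each block survives, and $d$ is eliminated. Since $d$ beats the rest of the pool, it faced $p$.

Now consider a block $B$, and assume inductively that all earlier blocks are paired within themselves. If $j$ members of $B$ face candidates outside $B$, they face later blocks and win. Then $B$ has $(|B|+j)/2$ survivors, so $j=0$. The schedule is therefore regular, and $\phi$ is satisfied by property 1c.

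Conversely, in a regular schedule the survivors meet every mandatory clause, and hence every clause added to those of $\phi$. So property 1c gives the other direction. The last claim follows from property 1a. ∎

### 4.2 Examples

**Theorem 2** *Nontrivial scoring protocols and Bucklin are positional. Maximin, Schulze, Ranked Pairs, Kemeny, Dodgson, Baldwin and Nanson are robustly Condorcet.*

**Proof**: Up to a constant, the score of $a$ is $\sum_{r<m}(\alpha_r-\alpha_{r+1})N_r(a)$. For $m\ge3$, a Bucklin winner maximizes $N_r$ for some $r<m$. This proves the first claim.

For the second, suppose that nobody beats $a$ by more than $\beta$, and that $a$ beats $w$ by more than $2m^2\beta$.

- *Maximin.* The worst defeat of $w$ is larger than that of $a$.
- *Schulze.* Every path from $w$ to $a$ has strength at most $\beta$.
- *Ranked Pairs.* The pair $(a,w)$ is considered before every pair pointing to $a$, so it is locked in.
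- *Kemeny.* A ranking headed by $w$ is improved by moving $a$ to the top.
- *Dodgson.* Lifting $a$ to the top of at most $\beta$ votes per opponent makes it a Condorcet winner. This takes at most $m^2\beta$ swaps, and $w$ needs more.
- *Baldwin and Nanson.* While $w$ remains, the margins of $a$ have a positive sum. So its Borda score is above average, and it outlasts $w$. ∎

For positional protocols we prove more than programmability. The extra generality is used in Section 6.2.

**Theorem 3** *Let $P$ be positional. Suppose we are given a weakly ordered set $L$, a possibly empty set $Z$, an integer $h\le|L|$, and functions $\lambda_1,\dots,\lambda_n:L\to\mathbb Z$ written in unary, with $n\ge2$. Assume that $s=n+1+h$ is sufficiently large and that each $\lambda_k$ has support of size at most $s/2$. Let $G=\{c_1,\dots,c_n\}$ and $T=G\cup\{p\}$. One can construct in polynomial time an even number of votes over $T\cup L\cup Z$ such that:*

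1. *Pairwise elections within $L$ follow the weak order. All of $T\cup Z$ beat all of $L$. Each member of $Z$ beats $p$ and ties with each member of $G$.*
2. *With any one vote added, $p$ does not win on any set of $s$ candidates that meets $Z$.*
3. *With any one vote added, and for any $L'\subseteq L$ of size $h$, $p$ wins on $T\cup L'$ if and only if $\sum_{x\in L'}\lambda_k(x)<0$ for all $k$.*

*In particular, $P$ is programmable.*

**Proof**: Let $\mathcal D$ list the $n+1$ rotations of an order of $T$ together with their reversals. In $\mathcal D$, each member of $T$ takes each position exactly twice, and every two members are tied. The set $Z$ always appears in one fixed order. Where it is not shown, it is inserted directly above $p$. There are four groups of votes.

*Group 1.* For each $k$, cast
$$Z\succ c_k\succ G\setminus\{c_k\}\succ L\succ p\qquad\text{and}\qquad c_k\succ G\setminus\{c_k\}\succ L\succ Z\succ p,$$
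with opposite orders on $L$.

*Group 2.* For each $k$, let $K$ be the support of $\lambda_k$, and fix an order of $L\setminus K$. Take each $x\in K$, each $i\le n+1$, and each split of that order into a prefix $A$ and a suffix $B$, either possibly empty. Consider the two patterns
$$t_1\succ\dots\succ t_{i-1}\succ A\succ t_i\succ x\succ K\setminus\{x\}\succ B\succ t_{i+1}\succ\dots\succ t_{n+1},$$
$$t_1\succ\dots\succ t_{i-1}\succ A\succ K\setminus\{x\}\succ t_i\succ x\succ B\succ t_{i+1}\succ\dots\succ t_{n+1}.$$
Letting $(t_1,\dots,t_{n+1})$ run through $\mathcal D$ in one pattern gives an *orbit* of $2(n+1)$ votes, all with the same order on $L$. If $\lambda_k(x)<0$, swap $t_i$ and $x$ in the votes where $t_i=c_k$. If $\lambda_k(x)>0$, swap them in the votes where $t_i\ne c_k$. Cast each orbit $(n+1)|\lambda_k(x)|$ times.

*Group 3.* A *batch* consists of $2(n+1)$ votes that rank $T$ first, in the orders of $\mathcal D$, followed by one common order of $L$. Let $M$ be the number of votes in groups 1 and 2. For each $\ell\in L$, cast $M$ batches with $\ell$ last.

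*Group 4.* For every orbit and batch cast so far, cast a batch with the opposite order on $L$. Finally, cast two batches that follow the weak order and resolve its ties in opposite ways.

Within $L$, everything cancels except the last two batches. The batches contain a majority of the votes, so $T\cup Z$ beats $L$. Every vote ranks $Z$ above $p$. Members of $Z$ tie with members of $G$ in group 1, in each orbit, and in each batch. This proves claim 1.

On a set of $s$ candidates, say that $a$ *leads* $w$ if $N_r(a)\ge N_r(w)+2$ for all $1\le r<s$. Then $w$ cannot win, even with one vote added. Suppose the set contains $p$ and meets $Z$. Its first member of $Z$ is always above $p$, and is first while $p$ is last in $n\ge2$ votes. So it leads $p$, which proves claim 2.

Now restrict the votes to $T\cup L'$, and fix $r<s$. Each batch contributes at least as much to $N_r(p)$ as to $N_r(\ell)$ for $\ell\in L'$, and at least 2 more if $\ell$ is last. By group 3, $p$ leads every member of $L'$.

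It remains to compare $p$ with $c_k$. Group 1 contributes between $2$ and $2n$ to $N_r(c_k)-N_r(p)$. The batches, and the orbits built for other functions, contribute 0. So do the orbits with $x\notin L'$.

Consider an orbit built for $\lambda_k$ and $x\in L'$, in which $t_i$ and $x$ occupy ranks $\rho$ and $\rho+1$. It contributes $2\,\mathrm{sign}(\lambda_k(x))$ if $\rho=r$, and 0 otherwise. In the two patterns we have, respectively,
$$\rho=i+|A\cap L'|\qquad\text{and}\qquad s-\rho-1=|B\cap L'|+n+1-i.$$
Neither expression depends on $x$. Let $\kappa=|K\cap L'|\le s/2$. As $i$ and the split vary, the first pattern attains every $\rho\in[1,s-\kappa]$, and the second attains every $\rho\in[\kappa,s-1]$. Hence group 2 contributes
$$2(n+1)\,W\sum_{x\in L'}\lambda_k(x)$$
for some integer $W\ge1$. If the sum is negative, $p$ leads $c_k$. Otherwise $c_k$ leads $p$. This proves claim 3.

For programmability, take $|Z|=n$, and let $\lambda_k$ be $-1$ on $K_k$ and $0$ elsewhere. Adding unused variables makes $s$ as large as required. ∎

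**Theorem 4** *Every robustly Condorcet protocol is programmable.*

**Proof**: Let $G=\{c_1,\dots,c_n\}$ and $|Z|=n$. Let $Q\ge2$ be an integer that is at least $q(|C|/2)$, and put $\delta_j=2(2Q)^j$. Then $\delta_{j+1}-1>Q(\delta_j+1)$ for all $j\ge0$. We prescribe these margins.

- Within $L$, margins are 2 according to the pool order, and 0 for its ties.
- Within $G\cup Z$, margins are 0.
- Each member of $G\cup Z$ beats $p$ by $\delta_1$.
- Each member of $\{p\}\cup G\cup Z$ beats each pool member by $\delta_2$, except that each member of $K_k$ beats $c_k$ by $\delta_3$.

Polynomially many pairs of votes realize them: the votes $a\succ b\succ R$ and $R^{\mathrm{reversed}}\succ a\succ b$, where $R$ orders the other candidates, change only the margin of $a$ over $b$ [McGarvey, 1953]. Property 1a is immediate. An added vote changes each margin by 1.

Suppose the survivors include a poison candidate, or a guard $c_k$ but no member of $K_k$. That candidate has no defeat larger than 1 and beats $p$ by at least $\delta_1-1>Q$. So $p$ does not win.

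Suppose instead that the survivors are $\{p\}\cup G\cup L'$, where $L'$ meets every clause. Candidate $p$ has no defeat larger than $\delta_1+1$ and beats each member of $L'$ by at least $\delta_2-1$. So no member of $L'$ wins. A member of $K_k\cap L'$ has no defeat larger than $\delta_2+1$ and beats $c_k$ by at least $\delta_3-1$. So no guard wins. Hence $p$ wins. ∎

**Theorem 5** *STV is programmable.*

**Proof**: Let $G=\{c_1,\dots,c_n,g_1,\dots,g_n\}$, $|Z|=2n$ and $u=4n+6$. Cast the following votes, where $G'$ denotes the guards not otherwise listed and $Z$ has a fixed order:

- for each $k$, $4u$ *clause votes* $K_k\succ c_k\succ G'\succ Z\succ p\succ L\setminus K_k$;
- for each $k$, 4 votes $c_k\succ Z\succ p\succ G'\succ L$;
- for each $k$, $u$ votes $g_k\succ Z\succ p\succ G'\succ L$;
- 8 votes $Z\succ p\succ G\succ L$.

Each displayed subset of $L$ follows the pool order. Ties are resolved one way in half of the copies of a vote, and the opposite way in the other half.

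The clause votes are a majority, so the guards beat the poison candidates. A pool member lies in the leading set $K_k$ of at most $un$ votes, which is a minority. So it loses to $p$, to $Z$, and to everyone strictly above it in the pool order. The two members of a choice block lie in equally many clauses, so they tie. As $Z$ is always above $p$, property 1a holds.

If poison survives the preround, the first surviving poison candidate holds at least 8 votes. While it remains, $p$ holds at most one. This gives property 1b.

For property 1c, first suppose that $L'$ misses $K_k$. While $c_k$ and all the $g_j$ remain, each of them holds at least $u$ votes, and $p$ holds at most $8+4(n-1)+1=u-1$. So $p$ is eliminated before any of them.

Now suppose that $L'$ meets every clause. Call a pool member *loaded* if it initially holds a clause vote. It then holds at least $2u$ votes. The elimination has three phases.

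1. While some $c_k$ remains, it holds at most 5 votes. So only the $c_k$ and unloaded pool members are eliminated, and no clause vote moves. Afterwards $p$ holds at least $u+2$ votes.
2. While some $g_k$ remains, it holds at most $u+1$ votes. So only the $g_k$ and unloaded pool members are eliminated. Afterwards $p$ holds more than $un+1$ votes.
3. While $p$ remains, no pool member holds more than $un+1$ votes. So $p$ wins. ∎

## 5 NP-hardness when the schedule is known in advance

### 5.1 Hardness

**Theorem 6** *If $P$ is programmable, CONSTRUCTIVE-MANIPULATION in $DPRE+P$ is NP-hard.*

**Proof**: Given a SAT instance, make every variable a choice variable and publish a regular schedule. By Theorem 1, $p$ can win if and only if the formula is satisfiable. ∎

### 5.2 Condorcet consistency is not sufficient

Fix a priority order on the candidates, and use it to break ties in the preround. Let $P_0$ elect the Condorcet winner if there is one, and the earliest candidate otherwise. This protocol is anonymous, monotone and Condorcet-consistent.

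**Theorem 7** *CONSTRUCTIVE-MANIPULATION in $DPRE+P_0$ can be solved in polynomial time.*

**Proof**: Call a candidate *viable* if it survives when the manipulator ranks it first. The possible survivor sets $S$ consist of one viable candidate per match, together with any bye. The manipulator can combine any such $S$ with any ranking of $S$, by putting $S$ on top. A *box* is the family of possible survivor sets that contain certain candidates and avoid certain others. Its size is a product over the matches, and so is easy to compute.

Below, margins refer to the other voters' votes. Let $W(S)$ be the set of members of $S$ that no member of $S$ beats. Only these can become Condorcet winners, and any two of them tie.

The sets with $p\in W(S)$ form a box. If it is nonempty, the manipulator succeeds by ranking $p$ first. Otherwise the manipulator must avoid a Condorcet winner within the box $\mathcal B$ of sets whose earliest member is $p$.

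Call $S$ *loose* if some $w\in W(S)$ has margin at most 1 over some $a\in S\setminus W(S)$. Ranking $a$ first and $w$ second then leaves no Condorcet winner. We can test whether $\mathcal B$ contains a loose set by trying all choices of $w$, $a$, and a candidate who beats $a$, since each choice defines a box.

Suppose $\mathcal B$ contains no loose set. If $S\in\mathcal B$ and $W(S)\neq\emptyset$, the manipulator's highest-ranked member of $W(S)$ is a Condorcet winner. So the manipulator succeeds if and only if $W(S)=\emptyset$ for some $S\in\mathcal B$.

Moreover, every member of $S$ that ties with a member of $W(S)$ now lies in $W(S)$. Hence $w$ is the earliest member of $W(S)$ exactly when $S$ contains $w$, nobody who beats $w$, and no earlier candidate tied with $w$. These conditions define disjoint boxes within $\mathcal B$, one for each $w$. It suffices to compare the sum of their sizes with $|\mathcal B|$. ∎

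## 6 NP^PP-hardness when the schedule is drawn after the voting

### 6.1 Exact thresholds

We reduce from the threshold form of E-MAJSAT. Given a circuit $R(x,y)$ with $y\in\{0,1\}^r$ and an integer $1\le N\le2^r$, is there an $x$ such that $R(x,y)=1$ for at least $N$ strings $y$? This problem is NP^PP-complete [Torán, 1991; Littman *et al.*, 1998].

**Theorem 8** *If $P$ is programmable, CONSTRUCTIVE-MANIPULATION in $RPRE+P$ is NP^PP-hard. So is deciding whether some vote gives $p$ a strictly higher winning probability than a given vote.*

**Proof**: Let the bits of $x$ be choice variables. Let the bits of $y$ and the values of the gates be chance variables, say $r'$ in all. Write clauses stating that every gate is computed correctly and that the output is 1. Give each of the $r'$ chance variables a twin chance variable, with clauses forcing the two to differ. Call this formula $\phi$.

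For fixed $x$, each accepted $y$ extends to exactly one satisfying assignment of these chance variables. In it, each pair of twins has one true member and one false member. So the assignment arises from exactly $2^{r'}$ pairings of the chance blocks.

There are $(|C|-1)!!$ schedules, and $|G|!$ ways to pair guards with poison candidates. By Theorem 1, a vote that sets the choice variables to $x$ makes $p$ win with probability at most
$$\frac{|G|!\;2^{r'}}{(|C|-1)!!}\cdot\bigl|\{y:R(x,y)=1\}\bigr|.$$
Equality holds if the vote ranks $G$ above $Z$. Set the threshold to $N$ times the displayed fraction.

For the second claim, add an input $x_0$. Let the new circuit compute $R$ when $x_0=1$, and accept exactly $N-1$ strings $y$ when $x_0=0$. A vote that sets $x_0=0$ and ranks $G$ above $Z$ can be improved if and only if the E-MAJSAT instance is positive. ∎

### 6.2 Large gaps

The probabilities in Theorem 8 are exponentially small. For positional protocols, NP-hardness persists when the manipulator's vote almost determines the outcome.

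**Theorem 9** *Let $P$ be positional and fix $0<\varepsilon<1/4$. In both $RPRE+P$ and $LPRE+P$, it is NP-hard to distinguish instances in which $p$ can be made to win with probability at least $1-\varepsilon$ from those in which its probability is always at most $\varepsilon$.*

**Proof**: Given a SAT instance, let $L$ consist of its variables, a candidate $e$, and dummy candidates, all tied in the weak order. Let $Z=\emptyset$. Write $[v]$ for the indicator that $v$ survives. Apply Theorem 3 to the linear form $-[e]$ and, for each clause with positive variables $U$ and negated variables $U'$, to the form
$$-\sum_{v\in U}[v]+\sum_{v\in U'}[v]-|U'|\,[e].$$
All these forms are negative if and only if $e$ survives and setting exactly the surviving variables to true satisfies the formula.

Let $\sigma$ be the number of candidates other than dummies. Add dummies until the total $m$ is even, sufficiently large, and at least $\sigma^2/\varepsilon$. Take $h=m/2-|T|$.

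Two given candidates meet with probability $1/(m-1)$. So with probability at least $1-\varepsilon$, all $\sigma$ candidates face dummies. In that event all of $T$ survives, and $p$ can win only if the formula is satisfiable. If it is, the manipulator wins in that event by ranking $e$ and the true variables above the dummies, and the false variables below them. ∎

## 7 PSPACE-hardness when the draw and the voting alternate

### 7.1 The original interleaving

**Theorem 10** *If $P$ is programmable, CONSTRUCTIVE-MANIPULATION in $IPRE+P$ is PSPACE-hard.*

**Proof**: Deciding $\forall y_1\exists x_1\cdots\forall y_r\exists x_r\,\phi$, with $\phi$ in CNF, is PSPACE-complete [Stockmeyer and Meyer, 1973]. By padding, assume $r\equiv3\pmod4$. Make the $x_i$ choice variables and the $y_i$ chance variables.

Let match $i$ be $x_i^+$ against $x_i^-$. Also fix the matches of $e_0,\dots,e_3$, the match of $p$ against $d$, and a pairing of $G$ with $Z$. This fixes $r+5+|G|$ matches, a multiple of 4. In group $i$, the fixed sides are $y_i^+$ and $y_i^-$, and the coin places $y_i^\top$ and $y_i^\bot$.

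The schedule is always regular, and the variables are set in the order $y_1,x_1,\dots,y_r,x_r$. By Theorem 1, $p$ can be made to win with probability 1 if and only if the quantified formula is true. ∎

### 7.2 The live draw

In a live draw the variables are set in random order, which destroys the alternation of quantifiers. We restore it by encoding each move so that it becomes determined at a predictable time. The encoding is the secret-sharing scheme of Benaloh and Leichter [1988], applied to the amplification formula of Valiant [1984].

A *sharing of depth 0* of a bit $b$ is $b$ itself. A sharing of depth $\Delta+1$ consists of four sharings of depth $\Delta$, of bits $u_1,\dots,u_4$ with $u_1\oplus u_2=u_3\oplus u_4=b$. The sharings of depth $\Delta$ form a subspace of $\mathbb F_2^{4^\Delta}$, on which $b$ is a linear function. Its dimension satisfies $D_0=1$ and $D_{\Delta+1}=4D_\Delta-1$.

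Call a set $I$ of coordinates *decisive* if no sharing of 1 vanishes on $I$. By linearity, the values on a decisive set determine $b$. The values of a uniformly random sharing on any other set are independent of $b$.

A set is decisive if and only if it is decisive in both of the first two parts or in both of the last two. The "if" direction is clear. For the converse, take a sharing of 1 that vanishes on $I$ in one part of each pair, and take zero in the other two parts.

So if each coordinate lies in $I$ independently with probability $z$, then $I$ is decisive with probability $f^{\Delta}(z)$, where $f^\Delta$ is the $\Delta$-th iterate of
$$f(z)=1-(1-z^2)^2.$$
This function is increasing on $[0,1]$. Its fixed points there are $0$, $\tau=(\sqrt5-1)/2$ and $1$, with $f'(\tau)>1$ and $f'(0)=f'(1)=0$. Hence $O(\log(1/\eta))$ iterations take $\tau-\eta$ below $\eta$ and take $\tau+\eta$ above $1-\eta$.

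**Theorem 11** *If $P$ is programmable, CONSTRUCTIVE-MANIPULATION in $LPRE+P$ is PSPACE-hard.*

**Proof**: We use IP = PSPACE with public coins [Shamir, 1992; Goldwasser and Sipser, 1986], in the following form. For any language in PSPACE, one can compute from an input, in polynomial time, a circuit $R(b_1,\dots,b_J)$ and a division of its bits into *prover bits* and *coins*. The bits are set publicly in order, the coins uniformly at random. The best prover makes $R$ accept with probability at least $9/10$ on members of the language, and at most $1/10$ on nonmembers.

*The formula.* Encode each $b_j$ by a sharing of depth $\Delta=O(\log J)$, fixed below. Put $k_j=J+1-j$. Represent each coordinate of the sharing of $b_j$ as follows.

- If $b_j$ is a prover bit, use $4k_j$ choice variables, all required to equal the coordinate.
- If $b_j$ is a coin, use $k_j$ pairs of chance variables. In each pair, the first is required to equal the coordinate and the second its negation.

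Either way, the coordinate accounts for $4k_j$ matches of a regular schedule. Call these variables and matches *primary*, and let $\Pi$ be the number of primary matches.

A polynomial-size circuit checks that these requirements hold, that the coordinates form sharings, and that $R$ accepts the shared bits. Convert it to CNF with one auxiliary variable per gate, say $g$ in all.

Put $M=40g\Pi$. Replace each auxiliary variable $v$ by two *rails* of choice variables, $v^1_1,\dots,v^1_M$ and $v^0_1,\dots,v^0_M$. Replace the literal $v$ by $\bigvee_i v^1_i$ and the literal $\neg v$ by $\bigvee_i v^0_i$. Add all clauses $\neg v^1_i\vee\neg v^0_{i'}$. The resulting formula $\phi$ can be satisfied only if the circuit accepts the primary variables. We use the election of Definition 4 for $\phi$.

*Conditioning.* Let $E$ be the event that the schedule is regular and that, for every coin, the chance variables correctly represent some sharing. By Theorem 1, $p$ wins only on $E$. Each pair of chance variables with prescribed opposite values arises from exactly two pairings. Therefore
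$$\Pr[E]=\frac{|G|!}{(|C|-1)!!}\prod_{j:\ b_j\text{ a coin}}2^{D_\Delta+k_j4^\Delta},$$
which is computable in polynomial time. Given $E$, the sharings of the coins are independent and uniform. From now on we condition on $E$.

*Timing.* A live draw presents the matches of a uniformly random schedule in uniformly random order. We generate this order by giving the matches independent exponential times of rate 1, independently of the schedule. (Identify the two matches of a chance block by whether they contain $y^\top$, and a poison match by its guard.)

A coordinate *arrives* with the first of its matches. For a coin, this match reveals the coordinate, because one match determines the pairing of a chance block. For a prover bit, we take the manipulator's answer in this match as the value of the coordinate.

Let $\theta_j$ be the first time at which the arrived coordinates of $b_j$ are decisive. Then
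$$\Pr[\theta_j\le\theta]=f^\Delta\bigl(1-e^{-4k_j\theta}\bigr).$$
Put $\gamma=-\ln(1-\tau)$. By the amplification above, we can choose $\Delta=O(\log J)$ so that, with probability at least $19/20$, every $4k_j\theta_j$ lies between $(1-\frac1{4J})\gamma$ and $(1+\frac1{4J})\gamma$. Since $k_j/k_{j+1}\ge J/(J-1)>(4J+1)/(4J-1)$, this implies
$$\theta_1<\theta_2<\dots<\theta_J.\tag{1}$$

A given rail has no match after the last primary match with probability $\Pi/(\Pi+M)$. There are $2g$ rails. So with probability at least $19/20$,
$$\text{every rail has a match after the last primary match.}\tag{2}$$

*Members.* The manipulator always favors guards. For each prover bit, it keeps the arrived coordinates consistent with some sharing and repeats each coordinate in all its copies.

Just before time $\theta_j$, both values of a prover bit $b_j$ are still possible. The coordinate arriving at $\theta_j$ selects between them. Under (1), the bits $b_1,\dots,b_{j-1}$ are known by then, so the manipulator can choose $b_j$ as the best prover would.

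It sets all rail variables to false until the primary matches are over. It then evaluates the circuit and, for each gate, sets to true a remaining variable on the correct rail. This is possible under (2).

The times are independent of the coins, and (1) and (2) both hold with probability at least $9/10$. So $p$ wins with conditional probability at least $(9/10)^2$.

*Nonmembers.* Fix any strategy of the manipulator and any times satisfying (1). A prover can simulate the draw as follows.

For a coin $b_j$, it samples each coordinate arriving before $\theta_j$, conditionally on the earlier ones. This needs no knowledge of $b_j$. At time $\theta_j$ it receives $b_j$, and from then on it samples conditionally on $b_j$ as well. It samples the pairings of the chance blocks given the coordinates, and pairs $G$ with $Z$ uniformly at random.

For a prover bit $b_j$, it sends at time $\theta_j$ the value determined by the manipulator's answers. If these fit no sharing, it sends 0.

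By (1), the bits are exchanged in the right order. The simulated draw has the right distribution, and $R$ accepts whenever $p$ wins. So $p$ wins with probability at most $1/10$ for these times, and with conditional probability at most $1/10+1/20$ overall.

The threshold $\Pr[E]/2$ therefore separates members from nonmembers. ∎

**Theorem 12** *Let $P$ be positional, robustly Condorcet, or STV. Then CONSTRUCTIVE-MANIPULATION is*

- *NP-hard in $DPRE+P$;*
- *NP^PP-hard in $RPRE+P$;*
- *PSPACE-hard in $IPRE+P$ and in $LPRE+P$.*

*If $P$ is deterministic and runs in polynomial time, each problem is complete for its class.*

**Proof**: Hardness follows from Theorems 3–6, 8, 10 and 11. For membership under $DPRE$, guess a vote and run the protocol. Under $RPRE$, guess a vote and use one PP query to compare the number of winning schedules with the threshold. Under $IPRE$ and $LPRE$, evaluate the game tree, which has polynomial depth, by depth-first search in polynomial space. ∎

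## 8 Conclusions

For a wide range of protocols, a preround makes manipulation NP-complete, NP^PP-complete or PSPACE-complete, according to whether the schedule is drawn before, after or during the voting. The last case needs nothing more elaborate than drawing random pairs one at a time.

The results fall short of covering all protocols. For a prescheduled preround, Theorem 7 shows that even Condorcet consistency is not enough, unless P = NP. We do not know whether it is enough for the random prerounds, and we have not shown that Copeland is programmable. All our hardness results concern the worst case, with growing numbers of candidates and voters. Theorems 8 and 11 also rely on exponentially small probabilities. Theorem 9 removes that feature for positional protocols, but gives only NP-hardness.
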